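\documentclass[aps,prd,nofootinbib,floatfix,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Bottom mass and $W$ width dependence of the rare top quark decays\\
$t\to u_1\bar u_2u_2$ and $t\to u_1gg$ in the standard model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The leading terms of the one-loop widths of $t\to u_1\bar u_2u_2$ and $t\to u_1gg$ ($u_i=u,c$) are derived analytically for $m_b\ll m_W$. Neither obeys the $m_b^4$ suppression of $t\to u_1g$. The first width is proportional to $m_b^2$, and its coefficient is obtained in closed form. The second is proportional to the first power of $m_b$ times an explicit function of $\Gamma_W/m_b$. It comes from two bands of the Dalitz plot, at $m_{u_1g}\simeq m_W$, where soft quark exchange removes the GIM cancellation, and it needs no infrared cut. For $\Gamma_W=0$ the formulas agree with the published numerical rates, including their dependence on the cut, to about $6\%$. The $W$ width, however, enters at leading order. With the other inputs unchanged, it lowers the leading term of $Br(t\to cgg)$ from $1.1\times10^{-9}$ to $5.6\times10^{-10}$. The leading terms for $t\to u_1g\gamma$ and $t\to u_1\gamma\gamma$ follow from the same calculation.
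\end{abstract}

\maketitle

\section{Introduction}

The large top quark samples collected at the LHC have made flavor changing neutral current (FCNC) top decays a standard place to look for new physics. In the standard model (SM) these decays are loop induced, and the Glashow-Iliopoulos-Maiani (GIM) cancellation is very effective because all the internal quarks are light. The two-body amplitudes carry a factor $m_b^2/m_W^2$, which leads to $Br(t\to cg)\simeq5\times10^{-12}$ and $Br(t\to c\gamma)\simeq5\times10^{-14}$ \cite{EHS,ASN,Balaji}. A recent survey of rare top decays is given in Ref.~\cite{dEnterria}.

The three-body modes are not small corrections to the two-body ones. Deshpande, Margolis and Trottier studied $t\to c\bar qq$ and the threshold structure of the $tcg^*$ vertex \cite{DMT}. Cordero-Cid, Hern\'andez, Tavares-Velasco and Toscano wrote this vertex in terms of Passarino-Veltman functions and found numerically $Br(t\to u_1\bar u_2u_2)=3.38\times10^{-12}$, with the monopolar form factor dominant \cite{CHTT}. Eilam, Frank and Turan obtained $Br(t\to c\bar uu)=3.96\times10^{-12}$ and the much larger value $Br(t\to cgg)=1.02\times10^{-9}$, the latter with a cut on the phase space \cite{EFT}. The update of Cai, Funatsu, Li and Yang, also numerical and with cuts, confirms that $t\to cgg$ exceeds $t\to cg$ by two orders of magnitude \cite{CFLY}. This has been called higher-order dominance, by analogy with $b$ and $c$ decays. As far as we know, the mechanism behind it has not been identified.

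Here we show that the three gluonic modes are of different order in the bottom mass:
\begin{equation}
\Gamma(t\to u_1g)\propto m_b^4,\qquad
\Gamma(t\to u_1\bar u_2u_2)\propto m_b^2,\qquad
\Gamma(t\to u_1gg)\propto m_b\,J(\Gamma_W/m_b).
\end{equation}
The first relation, which holds up to logarithms, is the known one. The other two are made explicit in Eqs.~(\ref{Gqq}), (\ref{Iclosed}) and (\ref{Ggg}). The last of these accounts for the large $t\to cgg$ rate and frees it from the cut. It also shows that the $W$ width, which is not among the inputs of Ref.~\cite{EFT}, changes that rate by a factor of two.

We work at one loop and use the expansion by regions \cite{BS}, so the size of the neglected terms is established by power counting. Two ingredients are familiar from other processes. One is the exchange of soft gauge bosons between the production and the decay of a resonance \cite{FKM}. The other is the conversion of energetic quarks into gauge bosons by soft quark exchange, known from the bottom loop in Higgs amplitudes \cite{softq}.

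The decay $t\to u_1\bar u_2u_2$ is treated in Sec.~II and the decay $t\to u_1gg$ in Sec.~III. Section IV contains the numerical values, the comparison with earlier work and our conclusions.

\section{The decay $t\to u_1\bar u_2u_2$}

We neglect $m_{u_1}$, $m_d$ and $m_s$. By CKM unitarity every amplitude then equals $\lambda=V_{tb}^*V_{u_1b}$ times the difference between the loop with internal quark mass $m=m_b$ and the loop with $m=0$. We call this the GIM difference. The momenta of $t$ and $u_1$ are $p$ and $p_1$, and
\begin{equation}
q=p-p_1,\qquad s=q^2,\qquad x_W=\frac{m_W^2}{m_t^2}<\frac12,\qquad \epsilon=\frac{m_b}{m_W}.
\end{equation}
The expansion is in $\epsilon$ at fixed $x_W$. Throughout, $O(\epsilon^n)$ allows for powers of $\ln\epsilon$.

\subsection{Amplitude and width}

The decay is dominated by $t\to u_1g^*$ followed by $g^*\to\bar u_2u_2$ \cite{CHTT,EFT}. For $s\sim m_t^2$ the GIM difference is $O(\epsilon^2)$. For $s\sim m_b^2$ there is no suppression, because the gluon resolves the $b\bar b$ threshold. In this region the internal quark and antiquark are collinear, with momenta $zq$ and $\bar zq$, where $\bar z=1-z$. The denominator of the $W$ propagator becomes $m_t^2(\bar z-x_W)$. After a Fierz transformation, what remains of the loop is the vacuum polarization at a fixed value $z$ of its Feynman parameter. Hence, up to a phase,
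\begin{equation}
\mathcal M=\frac{g^2\lambda}{2m_t^2}\,\frac{\alpha_s}{\pi}\,F(r)\,
[\bar u(p_1)\gamma^\mu P_LT^au(p)]\,[\bar u(p_2)\gamma_\mu T^av(\bar p_2)],
\label{Mqq}
\end{equation}
where $r=s/m_b^2$ and
\begin{equation}
F(r)=\int_0^1dz\,\frac{z\bar z\,\mathcal L}{x_W-\bar z-i0},\qquad
\mathcal L=\ln\Big(1-\frac1{z\bar zr}+i0\Big).
\label{F}
\end{equation}

This can be checked against the exact monopolar and dipolar form factors $A_1$ and $A_2$ of Ref.~\cite{CHTT}. Let $\Delta$ denote the GIM difference of their scalar functions. At fixed $r$ one has $\Delta B_0(2)=-\int dz\,\mathcal L$ and $m_t^2\Delta C_0\to\int dz\,\mathcal L/(x_W-\bar z-i0)$, so that their expressions reduce to
\begin{equation}
\frac{m_t^2}{s}A_1\to\lambda\big[(4x_W-2)\Delta B_0(2)-4x_W(1-x_W)m_t^2\Delta C_0\big]=-4\lambda F,
\qquad A_2=O(\epsilon^2).
\end{equation}
The dipolar term, with its collinear logarithm of $m_{u_2}$, and the interference term therefore enter the width only at $O(\epsilon^4)$.

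Let $y$ be the fraction of $q$ carried by $u_2$, which we take to be massless. The spin sum of the squared spinor factors in Eq.~(\ref{Mqq}) is $8m_t^4y(1-y)$, the spin average gives $1/2$, and the averaged color factor is $2/3$. The phase space factor is $ds\,dy/(256\pi^3m_t)$. Since $F=O(1/r)$ at large $r$, the integral over $r$ can be extended to infinity, and\footnote{The prefactor printed in the distribution $d\Gamma/dx$ of Ref.~\cite{CHTT} would give $108$ in place of $144$. The normalization derived here is the one that agrees with the numerical result of Ref.~\cite{EFT}.}
\begin{equation}
\Gamma(t\to u_1\bar u_2u_2)=\frac{\alpha^2\alpha_s^2|\lambda|^2}{144\pi^3s_W^4}\,\frac{m_b^2}{m_t}\,I(x_W)\,\big[1+O(\epsilon^2)\big],
\qquad I=\int_0^\infty dr\,|F(r)|^2 .
\label{Gqq}
\end{equation}
If $u_1=u_2$ there are two disjoint collinear regions, which compensate the statistical factor $1/2$. A mass for $u_2$ is included by inserting $(1+2m_{u_2}^2/s)(1-4m_{u_2}^2/s)^{1/2}$ in the integral and starting it at $s=4m_{u_2}^2$.

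\subsection{Closed form of the coefficient}

We set $\beta=2z-1$, $\beta_0=1-2x_W$ and
\begin{equation}
a=\frac4{1-\beta^2},\qquad \eta=\ln\frac{1+\beta}{1-\beta},\qquad L=\ln a,\qquad
\langle\varphi\rangle=\int_0^1\frac{\varphi(\beta)\,d\beta}{\beta^2-\beta_0^2-i0}.
\end{equation}
Note that $dL/d\eta=\beta$. The values at $\beta_0$ are $\eta_0=\ln[(1-x_W)/x_W]$ and $L_0=-\ln[x_W(1-x_W)]$. The result will involve
\begin{align}
D_1&=\int_0^{\eta_0}L\,d\eta=\Li_2(-e^{-\eta_0})-\Li_2(-e^{\eta_0}),\\
D_2&=\int_0^{\eta_0}L^2d\eta=\Big[\tfrac13\ln^3z+\ln z\ln^2\bar z-2\ln z\,\Li_2(z)+2\ln\bar z\,\Li_2(\bar z)+2\Li_3(z)-2\Li_3(\bar z)\Big]_{z=x_W}^{z=1-x_W},\\
D_3&=\int_0^{\eta_0}D_1(\eta)\,d\eta=-\Li_3(-e^{\eta_0})-\Li_3(-e^{-\eta_0})-\tfrac32\zeta(3).
\end{align}

Equation (\ref{F}) reads $F=2\beta_0\langle a^{-1}\ln(1-a/r+i0)\rangle$. Thus $rF'=2\beta_0\chi'$, with $\chi(r)=\langle\ln(1-r/a-i0)\rangle$. Two integrations by parts, whose boundary terms vanish, give
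\begin{equation}
I=8\beta_0^2\,\re\int_0^\infty\frac{dr}{r}\,\chi\,\chi'^*.
\end{equation}
In $\chi'^*/r$ we use $4/[r(r-a)]=(1-\beta^2)[1/(r-a)-1/r]$ and split $1-\beta^2=(1-\beta_0^2)-(\beta^2-\beta_0^2)$. This yields
\begin{align}
\frac I{\beta_0^2}&=(1-\beta_0^2)\lim_{R\to\infty}\Big[|\chi(R)|^2-2\re\Big(\langle1\rangle^*\int_0^R\frac{dr}r\chi\Big)\Big]-2\re\langle Z\rangle,
\label{split}\\
Z(\beta)&=\int_0^\infty dr\,\ln\Big(1-\frac ra-i0\Big)\int_0^1d\beta'\Big[\frac1{r-a'-i0}-\frac1r\Big],
\end{align}
where $a'=a(\beta')$. At large $R$ we have $\chi(R)\to\langle\ln(R/a)-i\pi\rangle$ and $\int_0^R\chi\,dr/r\to\langle\pi^2/6+\frac12[\ln(R/a)-i\pi]^2\rangle$. In terms of $\mu_n=\langle(L-L_0)^n\rangle$, the limit in Eq.~(\ref{split}) is then
\begin{equation}
\frac{5\pi^2}3|\mu_0|^2+|\mu_1|^2-\re(\mu_0^*\mu_2)+4\pi\,\im(\mu_0^*\mu_1).
\label{limit}
\end{equation}
The function $Z$ vanishes at $\beta=1$, and in its derivative the $r$ integral is elementary:
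\begin{equation}
\frac{dZ}{d\beta}=2\beta\int_0^1d\beta'\,\frac{\ln(a/a')+2\pi i}{\beta^2-\beta'^2-i0}=D_1(\eta)+2\pi i\eta-2\pi^2 .
\end{equation}
It follows that
\begin{equation}
Z=U+2\pi^2(1-\beta)+2\pi i(\beta\eta-L),\qquad U=\beta D_1(\eta)-\frac{L^2}2-\frac{\pi^2}6 .
\label{Z}
\end{equation}

It remains to evaluate the brackets. For an even function $\varphi$,
\begin{equation}
2\beta_0\langle\varphi\rangle=\mathcal C[\varphi]+i\pi\varphi(\beta_0),\qquad
\mathcal C[\varphi]={\rm P}\!\!\int_{-1}^1\frac{\varphi\,d\beta}{\beta-\beta_0}.
\end{equation}
From $d\beta/(\beta-\beta_0)=\frac12[\coth\frac{\eta-\eta_0}2-\tanh\frac\eta2]\,d\eta$ one obtains, for either parity,
\begin{equation}
\frac{d\,\mathcal C[\varphi]}{d\eta_0}=\mathcal C\Big[\frac{d\varphi}{d\eta}\Big]-\frac12\int_{-1}^1\varphi\,d\beta .
\end{equation}
We apply this rule to $1$, $L$, $L^2$ and $D_1(\eta)$, for which $\frac12\int\varphi\,d\beta$ equals $1$, $2$, $8-\pi^2/3$ and $0$. At $\eta_0=0$ the first three transforms vanish by parity, and the fourth is $2\int_0^1(dw/w)\ln\frac{1+w}{1-w}\ln\frac{(1+w)^2}w=7\zeta(3)$. We find
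\begin{equation}
2\beta_0\mu_0=i\pi-\eta_0,\quad 2\beta_0\mu_1=D_1,\quad 2\beta_0\mu_2=\frac{\pi^2}3\eta_0-D_2,\quad
\mathcal C[D_1]=7\zeta(3)+2D_3-\eta_0D_1 .
\end{equation}
Since $U(\pm1)=0$ and $dU/d\beta=D_1(\eta)$, we also have $d\,\mathcal C[U]/d\beta_0=\mathcal C[D_1]$. Therefore
\begin{equation}
\mathcal C[U]=\beta_0\,\mathcal C[D_1]-L_0D_1+\frac{\eta_0L_0^2+D_2}2,\qquad
\mathcal C[1-|\beta|]=-\eta_0-\beta_0\ln\frac{1-\beta_0^2}{\beta_0^2},
\end{equation}
the second transform being elementary. Substitution in Eqs.~(\ref{split}), (\ref{limit}) and (\ref{Z}) gives
\begin{align}
I(x_W)={}&x_W(1-x_W)\Big[\frac{5\pi^4}3+2\pi^2\eta_0^2-4\pi^2D_1+D_1^2-\eta_0D_2\Big]
+2\pi^2\beta_0\Big[(1+\beta_0)\eta_0-L_0+\beta_0\ln\frac{1-\beta_0^2}{\beta_0^2}\Big]\nonumber\\
&-\beta_0^2\big[7\zeta(3)+2D_3-\eta_0D_1\big]+\beta_0\Big[L_0D_1-\frac{\eta_0L_0^2+D_2}2\Big].
\label{Iclosed}
\end{align}

The two poles in $\chi'=\langle1/(r-a+i0)\rangle$ lie on the same side of the $\beta$ contour. The $W$ pole is thus never pinched, and a finite $\Gamma_W$ gives only an ordinary $O(\Gamma_W/m_W)$ correction to this decay. The two-gluon mode behaves differently.

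\section{The decay $t\to u_1gg$}

Let the gluons have momenta $k_i$, polarization vectors $e_i$ and colors $a_i$. We define $s_i=(p_1+k_i)^2$, so that $s+s_1+s_2=m_t^2$, and $M^2=m_t^2-m_W^2$. We use the 't~Hooft-Feynman gauge. The $W$ pole is placed at $m_W^2-im_W\Gamma_W$, which preserves the QCD Ward identities. The ratio
\begin{equation}
\delta=\Gamma_W/m_b
\end{equation}
is of order one in nature and is kept fixed in the expansion.

\subsection{Where the GIM cancellation fails}

Consider the box diagram in which the internal quark emits first gluon 1 and then gluon 2. Its quark lines carry momenta $l$, $l+k_1$ and $l-k_2$, and the $W$ line carries $p_1+k_2-l$. We give these lines the Feynman parameters $z_0,z_1,z_2,z_3$, in that order, with $\sum z_j=1$. The numerator is
\begin{equation}
\bar u(p_1)\gamma^\mu P_L(\slashed l-\slashed k_2+m)\slashed e_2(\slashed l+m)\slashed e_1(\slashed l+\slashed k_1+m)\gamma_\mu P_Lu(p).
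\label{num}
\end{equation}
After the shift $l=l'-z_1k_1+z_2k_2+z_3(p_1+k_2)$, the combined denominator is $(l'^2-\mathcal F_m)^4$, with
\begin{equation}
\mathcal F_m=m^2(1-z_3)-im_W\Gamma_Wz_3+z_3\big[(m_W^2-s_2)z_0-M^2z_1+m_W^2(z_2+z_3)\big]-s\,z_1z_2 .
\label{Fpoly}
\end{equation}

An expansion in $m^2$ can fail only at the pinches of the integral with $m=\Gamma_W=0$. The Landau equations for $z_1$ and $z_2$ are
\begin{equation}
z_1(M^2z_3+sz_2)=0,\qquad z_2(m_W^2z_3-sz_1)=0 .
\end{equation}
Inside the Dalitz plot they force $z_1z_2=z_1z_3=z_2z_3=0$, and the other two equations then give $z_3=0$. The only pinches are therefore the edges $z_2=z_3=0$ and $z_1=z_3=0$, on which the quark is collinear to one of the gluons. They meet at the corner $z_0=1$, where the quark is soft.

On both edges the numerator vanishes for $l'=m=0$, since $\slashed k_i\slashed e_i\slashed k_i=0$. Terms odd in $m$ vanish by chirality. At $l'=0$, Eq.~(\ref{num}) thus has the form
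\begin{equation}
-z_3N+O(z_3z_j,\,z_1z_2,\,m^2),\qquad
N=\bar u(p_1)\gamma^\mu P_L\slashed k_2\slashed e_2\slashed p_1\slashed e_1\slashed k_1\gamma_\mu P_Lu(p),
\label{N}
\end{equation}
with $j=1,2,3$. Near an edge two parameters are of order $\epsilon^2$. The measure $\epsilon^4$ cancels against $\mathcal F_m^{-2}$, and the numerator leaves $O(\epsilon^2)$. This is the usual GIM suppression.

The estimate assumes that the coefficient of $z_3$ in Eq.~(\ref{Fpoly}) is of order $m_W^2$. Along each edge this coefficient is a linear function with nonzero slope. Its zero can be avoided by deforming the contour unless it falls on an end point, and that happens only at $z_0=1$ for $s_2=m_W^2$. We are led to the band in which
\begin{equation}
\omega=\frac{s_2-m_W^2+im_W\Gamma_W}{2m_bm_W}
\end{equation}
is of order one. Note that $\im\omega=\delta/2$. The position along the band is labeled by $\xi\in(0,1)$, with $s=\xi M^2$ and $s_1\simeq(1-\xi)M^2$.

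In the band, the corner has the scaling $z_1,z_2,z_3\sim\epsilon$, and
\begin{equation}
\mathcal F_m\simeq m^2-2m_bm_W\omega z_3+m_W^2z_3(z_2+z_3)-M^2z_1(z_3+\xi z_2).
\label{Fsoft}
\end{equation}
Every term is of order $\epsilon^2$, including the mass. The term $z_3N$ therefore has a GIM difference of order $\epsilon^3\cdot\epsilon/\epsilon^4=1$. The other terms in Eq.~(\ref{N}), and those quadratic in $l'$, give $O(\epsilon)$.

No other diagram contributes at this order in the band. In momentum space the corner is the region $l\sim m_b$. The measure gives $\epsilon^4$, while the soft quark, the two energetic quarks and the resonant $W$ each give $1/\epsilon$. The denominators of the vertex and self-energy diagrams are subsets of those of the two boxes. These diagrams have no new pinches, and they lack at least one factor $1/\epsilon$. The Goldstone boson diagrams have numerators proportional to $m^2$, so the Goldstone box is also $O(\epsilon)$. The crossed box produces a second band, at $s_1\simeq m_W^2$.

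Each band covers a fraction $O(\epsilon)$ of the Dalitz plot, so the width is $O(\epsilon)$. The corrections within the bands and the overlap of the two bands contribute $O(\epsilon^2)$. The same holds for the strip $s\lesssim m_b^2$, where the amplitude is unsuppressed as in Sec.~II but the area is $O(\epsilon^2)$. Finally, the soft and collinear poles at the boundary of the Dalitz plot multiply the $t\to u_1g$ amplitude. The infrared divergences thus first appear at $O(\epsilon^4)$, where they cancel against the virtual corrections to $t\to u_1g$.

\subsection{Amplitude and width}

In the band $s_2\simeq m_W^2$ the leading amplitude is, up to a phase,
\begin{equation}
\mathcal M=\frac{g^2\lambda}2\,\frac{\alpha_s}{4\pi}\,T^{a_2}T^{a_1}\,N\,\mathcal I,\qquad
\mathcal I=\int_0^\infty dz_1dz_2dz_3\;z_3\Big[\frac1{\mathcal F_{m_b}^2}-\frac1{\mathcal F_0^2}\Big],
\end{equation}
with $\mathcal F_m$ taken from Eq.~(\ref{Fsoft}). It is gauge invariant, since $N$ vanishes for $e_i\to k_i$.

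Write $\mathcal F_m=B_m-z_1B'$, where $B'=M^2(z_3+\xi z_2)>0$. The $z_1$ integral gives $-1/(B_mB')$. We then substitute $z_2=(y^2-1)z_3$ and $z_3=m_b\,w/(y\,m_W)$, and obtain
\begin{equation}
\mathcal I=\frac{H(\xi,\omega)}{M^2m_W^2},\qquad
H(\xi,\omega)=\int_1^\infty\frac{2\,dy}{y\,[1+\xi(y^2-1)]}\,E\Big(-\frac\omega y\Big),
\label{H}
\end{equation}
where
\begin{equation}
E(x)=\int_0^\infty w\,dw\Big[\frac1{w^2+2xw}-\frac1{w^2+2xw+1}\Big]=\frac{x\,{\rm arccosh}\,x}{\sqrt{x^2-1}}-\ln2x .
\end{equation}
The singular points $\omega=0$ and $\omega=1$ of $H$ are the thresholds $\sqrt{s_2}=m_W$ and $\sqrt{s_2}=m_W+m_b$ of the light quark loop and the bottom loop. At large $|\omega|$, $H$ falls as $\omega^{-2}$ times logarithms, which restores the factor $m_b^2$ away from the band.

Writing $\slashed k_1$ and $\slashed k_2$ in terms of helicity spinors splits $N$ into two factors. One is the spinor structure of the tree decay $t\to u_1\,b(k_1)\,\bar b(k_2)$, whose square sums to $4s_1(m_t^2-s_1)$. The other is $\bar v(k_2)\slashed e_2\slashed p_1\slashed e_1P_Lu(k_1)$, whose square sums to $2\,{\rm Tr}[\slashed k_2\slashed p_1\slashed k_1\slashed p_1]=4s_1s_2$. In the band, then,
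\begin{equation}
\sum|N|^2=16\,m_W^2M^4m_t^2\,W(\xi),\qquad W(\xi)=(1-\xi)^2\big[x_W+(1-x_W)\xi\big].
\end{equation}
The spin average gives $1/2$, the averaged color factor is $C_F^2=16/9$, and the two bands compensate the factor $1/2$ for identical gluons. With the phase space factor $ds\,ds_2/(256\pi^3m_t^3)$ we arrive at the Dalitz distribution
\begin{equation}
\frac{d^2\Gamma(t\to u_1gg)}{d\xi\,d\re\omega}=\frac{\alpha^2\alpha_s^2|\lambda|^2\,m_b}{36\pi^3s_W^4}\,\frac{1-x_W}{\sqrt{x_W}}\,W(\xi)\,|H(\xi,\omega)|^2 .
\label{Dalitz}
\end{equation}

The integral across the band is done with a Fourier transform. Let $h(w)=1-wK_1(w)$, where $K_n$ is the modified Bessel function. The Laplace transform of $K_0$ is ${\rm arccosh}\,x/\sqrt{x^2-1}$, and $h(w)/w$ is the derivative of $K_0(w)+\ln(w/2)+\gamma_E$. An integration by parts then shows that $E(x)=\int_0^\infty dw\,e^{-xw}h(w)/w$. Rotating the contour to $w=iy\tau$, we get for $\im\omega>0$
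\begin{equation}
H(\xi,\omega)=\int_0^\infty\frac{d\tau}\tau\,e^{i\omega\tau}\,G(\xi,\tau),\qquad
G(\xi,\tau)=\int_1^\infty\frac{2\,dy\;h(iy\tau)}{y\,[1+\xi(y^2-1)]} .
\label{G}
\end{equation}
Parseval's identity now gives our main result,
\begin{equation}
\Gamma(t\to u_1gg)=\frac{\alpha^2\alpha_s^2|\lambda|^2}{18\pi^2s_W^4}\,\frac{1-x_W}{\sqrt{x_W}}\;m_b\,J(\delta)\,\big[1+O(\epsilon)\big],
\qquad J=x_WJ_0+(1-x_W)J_1,
\label{Ggg}
\end{equation}
with
\begin{equation}
J_n(\delta)=\int_0^\infty d\tau\,e^{-\delta\tau}Q_n(\tau),\qquad
Q_n(\tau)=\frac1{\tau^2}\int_0^1d\xi\;\xi^n(1-\xi)^2\,|G(\xi,\tau)|^2 .
\label{J}
\end{equation}
The functions $Q_n$ contain no parameters.

Equation (\ref{J}) has a simple meaning. The top quark emits a real $W$, which decays after a proper time $\tau/m_b$, and $e^{-\delta\tau}$ is its survival probability. The quark from the first vertex and the antiquark from the second become gluons by exchanging a soft quark. Over distances of order $1/m_b$ the bottom propagator differs from a massless one by a factor of order one, so the flavors do not cancel. Since $Q_n\ge0$, a finite $\Gamma_W$ always lowers the rate.

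Let us verify that $J$ is finite without cuts, even for $\delta=0$. An integration by parts in $y$, using $K_0'=-K_1$, gives uniformly in $\xi$
\begin{equation}
G=\frac{\ln(1/\xi)}{1-\xi}-2K_0(i\tau)+O(\tau^{-3/2}),\qquad\tau\ge1,
\label{large}
\end{equation}
so $Q_n=O(\tau^{-2})$. For $\tau\le1$ we use $|h(iw)|\le{\rm const}\times\min(w^{3/2},w^{1/2})$ and $1+\xi(y^2-1)\ge\max(1,\xi y^2)$. They imply that $|G|$ obeys a bound of the same form, with $w=\tau/\sqrt\xi$. Hence $\int_0^1d\tau\,|G|^2/\tau^2\le{\rm const}\times\xi^{-1/2}(1+|\ln\xi|)$, which is integrable at $\xi=0$.

The limit of large $\delta$ can be found exactly. With $X=\tau^2(1-\xi)/\xi$, Eq.~(\ref{G}) becomes
\begin{equation}
\frac G{\tau^2+X}=\Psi(X)-\int_0^{\tau^2}\frac{d\sigma\,h(i\sqrt\sigma)}{\sigma(\sigma+X)},\qquad
\Psi(X)=\int_0^\infty\frac{d\sigma\,h(i\sqrt\sigma)}{\sigma(\sigma+X)},
\label{Psi}
\end{equation}
so that $Q_0(0)=\int_0^\infty dX\,|\Psi|^2$ and $Q_1(0)=0$. The Mellin transform of $K_1$ gives
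\begin{equation}
\int_0^\infty dX\,X^{-c-1}\Psi(X)=-\frac{\pi e^{i\pi c}}{4^{c+1}\sin\pi c}\,\Gamma(-c)\,\Gamma(-c-1),\qquad -1<\re c<0 .
\label{Mellin}
\end{equation}
Parseval's identity on the line $c=-\frac12+i\nu$ then leads to
\begin{equation}
Q_0(0)=\frac{\pi^3}8\int_{-\infty}^\infty\frac{d\nu}{\nu^2+\frac14}\Big[\frac2{\cosh^2\pi\nu}-\frac1{\cosh^4\pi\nu}\Big]
=\frac{\pi^3}8\Big[\frac{4\pi}3-\frac{22\pi}{45}\Big]=\frac{19\pi^4}{180}.
\label{Q00}
\end{equation}
Thus $J\to19\pi^4x_W/(180\,\delta)$. The width is linear in $m_b$ for $m_b\gg\Gamma_W$ and is proportional to $m_b^2/\Gamma_W$ for $m_b\ll\Gamma_W$. The physical case lies between these limits.

The calculation also applies when one or both gluons are replaced by photons. These modes have been studied numerically in extensions of the SM, for instance in Ref.~\cite{LHT}. A diagram with a photon attached to the $W$ or to an external quark lacks at least one of the four enhanced propagators. Only emission from the internal quark survives at leading order, and
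\begin{equation}
\Gamma(t\to u_1g\gamma)=2\kappa\,\Gamma(t\to u_1gg),\qquad
\Gamma(t\to u_1\gamma\gamma)=\kappa^2\,\Gamma(t\to u_1gg),\qquad
\kappa=\frac{Q_b^2\alpha}{C_F\alpha_s}=\frac\alpha{12\alpha_s}.
\label{photons}
\end{equation}

\section{Numerical results and final remarks}

To compare with earlier work we adopt the inputs of Ref.~\cite{EFT}: $\alpha_s=0.1068$, $\alpha=0.007544$, $s_W^2=0.22$, $m_t=174.3$ GeV, $m_b=2.85$ GeV and $\Gamma(t\to bW)=1.55$ GeV. We add $m_W=80.45$ GeV, as in Ref.~\cite{FT}, and $|\lambda|^2=1.7\times10^{-3}$ for $u_1=c$. The rates for $u_1=u$ are smaller by $|V_{ub}/V_{cb}|^2$. All our numbers were evaluated by hand from the formulas above.

For $x_W=0.2130$ one has $\eta_0=1.307$, $L_0=1.786$, $D_1=1.990$, $D_2=3.050$ and $D_3=1.243$. Equation (\ref{Iclosed}) gives $I=24.6$. A direct quadrature of $|F|^2$ gives the same value, with about $80\%$ coming from $s<4m_b^2$. We obtain
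\begin{equation}
Br(t\to c\bar uu)=3.8\times10^{-12}\Big(\frac{m_b}{2.85\ {\rm GeV}}\Big)^2\Big(\frac{\alpha_s}{0.1068}\Big)^2,
\end{equation}
to be compared with the numerical results $3.96\times10^{-12}$ \cite{EFT} and $3.38\times10^{-12}$ \cite{CHTT}.

The functions $Q_n$ are listed in Table~\ref{tabQ}. They were computed from Eq.~(\ref{Psi}) with the series
\begin{align}
\frac{h(i\sqrt\sigma)}\sigma&=\frac14\sum_{k\ge0}\frac{(-\sigma/4)^k}{k!(k+1)!}\big[\ell_k(\sigma)+i\pi\big],\\
\Psi(X)&=-\frac18\sum_{k\ge0}\frac{(X/4)^k}{k!(k+1)!}\big[\ell_k^2(X)+2\pi i\,\ell_k(X)-\psi'(k+1)-\psi'(k+2)\big],
\end{align}
where $\ell_k(x)=\ln(x/4)-\psi(k+1)-\psi(k+2)$ and $\psi$ is the digamma function. The second series, and the expansion $\Psi=[\ln(X/4)+2\gamma_E+i\pi]/X-4/X^2+\dots$ used at large $X$, follow from the poles of Eq.~(\ref{Mellin}). The $\xi$ integral was done with the trapezoidal rule in $\ln X$, with step $\ln4$. At $\tau=0$ this rule gives $10.282$, in agreement with the exact value in Eq.~(\ref{Q00}).

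The $\tau$ integral was done with Boole's rule in $\ln\tau$ on $[\frac1{16},1]$ and $[1,4]$, by interpolation below $\frac1{16}$, and with the asymptotic form (\ref{large}) above $4$. For $\delta=0$ this last range adds $0.48$ to $J_0$ and $0.06$ to $J_1$. We estimate the quadrature error of $J$ at about $1\%$.

\begin{table}[htb]
\caption{\label{tabQ}The functions $Q_n(\tau)$ of Eq.~(\ref{J}).}
\begin{ruledtabular}
\begin{tabular}{ccccccccccc}
$\tau$&0&1/16&1/8&1/4&1/2&1&$\sqrt2$&2&$2\sqrt2$&4\\ \hline
$Q_0$&10.28&9.20&8.24&6.80&4.94&2.97&2.06&1.25&0.593&0.161\\
$Q_1$&0&0.191&0.302&0.410&0.452&0.376&0.294&0.195&0.098&0.026
\end{tabular}
\end{ruledtabular}
\end{table}

The complete one-loop calculation of Ref.~\cite{EFT} provides an independent test of Sec.~III. Its cut $E_c\le(1-2C)m_t/2$ amounts to $\xi\ge2C/(1-x_W)$, and its other cuts have a negligible effect on the bands. In Table~\ref{tabC} we impose this restriction in Eq.~(\ref{J}), interpolating on the same grid, and set $\Gamma_W=0$. The leading term reproduces all four published values to between $2\%$ and $6\%$, with no adjusted parameter. A difference of this size is expected from $\epsilon=0.035$ and from the inputs that we had to supply. The mild dependence on $C$ noticed in Ref.~\cite{EFT} is therefore mostly due to the removal of one end of the bands.

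\begin{table}[htb]
\caption{\label{tabC}$Br(t\to cgg)$ in units of $10^{-10}$, for $\Gamma_W=0$ and the cut of Ref.~\cite{EFT}.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$C$&0&0.001&0.003&0.005&0.01\\ \hline
$J$&2.65&2.38&2.19&2.07&1.86\\
Leading term, Eq.~(\ref{Ggg})&10.7&9.6&8.8&8.3&7.5\\
Full one loop, Ref.~\cite{EFT}&--&10.2&9.04&8.76&7.78
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tabBr} gives the results without cuts. Its first two rows differ only in the $W$ width, which reduces the leading term of $Br(t\to cgg)$ by $48\%$.

The third row uses the pole mass of the bottom quark. The choice of mass scheme is formally of higher order, but the derivation indicates which choice is natural. The running mass $m_b(m_t)$ has been customary for FCNC top decays \cite{ASN,CHTT,EFT,CFLY}. In the terms found here, however, $m_b$ fixes the positions of the $b\bar b$ and $Wb$ thresholds and enters through lines with virtuality of order $m_b^2$. This favors a mass defined at a low scale. For $t\to cgg$ the change of mass happens to offset the effect of the width, while for $t\to c\bar uu$ it nearly triples the rate.

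\begin{table}[htb]
\caption{\label{tabBr}Leading terms of the branching ratios, for $\alpha_s=0.1068$. Masses and widths are in GeV. In $\kappa$ we use $\alpha=1/137$. The $O(\Gamma_W/m_W)$ correction to $t\to c\bar uu$ is neglected.}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$m_b$&$\Gamma_W$&$J_0$&$J_1$&$J$&$c\bar uu$&$cgg$&$cg\gamma$&$c\gamma\gamma$\\ \hline
2.85&0&9.05&0.92&2.65&$3.8\times10^{-12}$&$1.07\times10^{-9}$&$1.2\times10^{-11}$&$3.5\times10^{-14}$\\
2.85&2.085&5.05&0.40&1.39&$3.8\times10^{-12}$&$5.6\times10^{-10}$&$6.4\times10^{-12}$&$1.8\times10^{-14}$\\
4.78&2.085&6.07&0.52&1.70&$1.1\times10^{-11}$&$1.15\times10^{-9}$&$1.3\times10^{-11}$&$3.7\times10^{-14}$
\end{tabular}
\end{ruledtabular}
\end{table}

These are partonic results at lowest order, and two kinds of correction have not been computed. The first is the next term in $\epsilon$. Table~\ref{tabC} tests it only for $\Gamma_W=0$ and away from $s\sim m_b^2$. Its relative weight may be larger without cuts and with a finite width, and also in the photonic modes, where it involves the larger charges of the $W$ and the top quark. The second is the QCD correction, which may contain large logarithms of $m_t/m_b$. The factor of two to three between the last two rows of Table~\ref{tabBr} gives an idea of this uncertainty, which the earlier one-loop calculations share.

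To summarize, the three-body FCNC top decays studied here are large compared with the two-body ones because their phase space contains thresholds at which the GIM cancellation fails. The $b\bar b$ threshold gives $t\to u_1\bar u_2u_2$ a width of order $m_b^2$, whose coefficient is Eq.~(\ref{Iclosed}). The $Wb$ threshold gives $t\to u_1gg$ the infrared finite width of order $m_b$ in Eq.~(\ref{Ggg}). Most SM $t\to cgg$ decays therefore have a charm-gluon pair with invariant mass near $m_W$, and a prediction of their rate must include the $W$ width.

\end{document}
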